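\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}
\usepackage[capitalise]{cleveref}
\crefformat{equation}{(#2#1#3)}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Cx}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\ex}{\mathbb{E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tail}{tail}

\begin{document}

\title{On Pseudospectral Shattering by Sparse Random Perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every $n\times n$ matrix has a small random perturbation with polynomially large eigenvalue gaps and polynomially conditioned eigenvectors, whose number of non-zero entries exceeds that of the matrix (plus $n$) by only a polylogarithmic factor. Such bounds were previously known with $n^{1+\alpha}$ perturbed entries. We prove that this power is necessary if the perturbation does not depend on the support of the matrix, and we determine the trade-off in that case. We also construct one perturbation that works for all matrices and can be applied to a vector in $O(n)$ operations.
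\end{abstract}

\tableofcontents

\section{Introduction}

We study the spectra of the random matrices
\begin{equation*}
M=A+\delta E,
\end{equation*}
where $A$ is an arbitrary complex $n\times n$ matrix, $n\ge2$, $\delta>0$, and $E$ is random with operator norm $\norm{E}\le1$. When the eigenvalues $\lambda_1,\ldots,\lambda_n$ of $M$ are simple, we choose unit vectors $r_i,l_i$ with $Mr_i=\lambda_ir_i$, $M^tl_i=\lambda_il_i$, and we let
\begin{equation*}
\kappa_i=1/|l_i^tr_i|.
\end{equation*}
This is the norm of the spectral projection of $\lambda_i$. We say that $M$ is \emph{$\sigma$-shattered} if its eigenvalues are simple and
\begin{equation*}
|\lambda_i-\lambda_j|\ge\sigma\kappa_i,\qquad i\ne j.
\end{equation*}
Let $\kappa(M)$ be the infimum of $\norm{X}\norm{X^{-1}}$ over the matrices $X$ that diagonalize $M$, with $\kappa(M)=\infty$ if there are none. Taking the columns of $X$ to be $\sqrt{\kappa_i}\,r_i$ shows that $\kappa(M)\le\sum\kappa_i$. So a $\sigma$-shattered matrix satisfies
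\begin{equation}\label{eq:consequences}
\min_{i\ne j}|\lambda_i-\lambda_j|\ge\sigma,\qquad \kappa(M)\le 2n\norm{M}/\sigma,
\end{equation}
and its $\epsilon$-pseudospectrum has $n$ components for $\epsilon<\sigma/(2n)$. We speak of \emph{polynomial} bounds when $\norm{A}\le1$ and $\sigma\ge(\delta/n)^C$.

Davies \cite{Dav07} conjectured that some perturbation of size $\delta$ always gives $\kappa(M)\le C_n/\delta$. Banks, Kulkarni, Mukherjee, and Srivastava \cite{BKMS21} proved this with a complex Gaussian $E$. The simultaneous control of the gaps and of $\kappa(M)$ was named pseudospectral shattering in \cite{BGKS23}, where it is the basis of a stable diagonalization algorithm. Real perturbations were treated in \cite{JSS21,BGKS24}, and a deterministic perturbation computable in nearly cubic time was recently found by Colbrook \cite{Col26}. Adding a dense matrix destroys the main advantage of a large sparse $A$, namely that it is cheap to store and to apply to a vector. This raises the problem of shattering, with polynomial bounds, at a cost close to the cost of $A$ itself.

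The best result on this problem that we know of is due to Shah, Srivastava, and Zeng \cite{SSZ24}. They obtain polynomial bounds by perturbing $O(n^{1+\alpha})$ random entries, for any fixed $\alpha>0$, and quasi-polynomial bounds by perturbing $O(n\log^2n)$ entries. This leaves open whether polynomial bounds and nearly linear sparsity are compatible. Our main result shows that they are. We write $[n]=\{1,\ldots,n\}$. The letters $C,c$ and the symbols $\lesssim,\gtrsim$ refer to positive absolute constants.

\begin{theorem}\label{thm:main}
Let $\Omega\subset[n]^2$ and $0<\delta\le1$. There exists a real random matrix $E$, with $\norm{E}\le1$ and with at most
\begin{equation*}
C(|\Omega|+n)\log^5(n/\delta)
\end{equation*}
non-zero entries, such that the following holds. For any $A$ that vanishes outside $\Omega$ and has $\norm{A}\le1$, the matrix $A+\delta E$ is $\delta^3n^{-C}$-shattered with probability at least $1-1/n$.
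\end{theorem}

The perturbation is produced by independent sampling. It uses the positions of the non-zero entries of $A$, but not their values. Some information about $A$ is indispensable, as the next theorem shows.

\begin{theorem}\label{thm:oblivious}
Let $0<\delta\le1/4$.
\begin{enumerate}[(a)]
\item For $10^4\le k\le n$ there exists a real random matrix $E$, with $\norm{E}\le1$ and at most $kn$ non-zero entries, such that for any $A$ with $\norm{A}\le1$ the matrix $A+\delta E$ is $(\delta/n)^{C\log n/\log k}$-shattered with probability at least $1-1/n$.
\item Let $k\ge1$ and let $E$ be any random matrix with $\norm{E}\le1$ and at most $kn$ non-zero entries. There exists a matrix $A$ of zeros and ones, with at most one non-zero entry in each row and column, such that with probability at least $1-2/\sqrt n$ we have
\begin{equation*}
\kappa(A+\delta E)\ge\frac{(2\delta)^{-L}}{6\sqrt n},\qquad L=\left\lfloor\frac{\log n}{2\log(2k+2)}\right\rfloor.
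\end{equation*}
\end{enumerate}
\end{theorem}

For $\delta\le1/n$ and $10^4\le k\le n^{1/10}$ the two parts match: the best bound on $\log\kappa$ that can be achieved without looking at $A$ has order $\log(1/\delta)\log n/\log k$. Part (a) lowers the number of entries needed for quasi-polynomial bounds from $O(n\log^2n)$ to $O(n)$. Part (b) shows that the power $n^{1+\alpha}$ in \cite{SSZ24} cannot be removed by any change of distribution.

The obstruction in (b) disappears if we ask only that $E$ be cheap to apply. We use $s_{\min}$ for the least singular value.

\begin{theorem}\label{thm:linear}
There exists a real random matrix $E$, with $\norm{E}\le1$, that depends on at most $Cn$ independent uniform variables, such that $E$ and $E^t$ can be applied to a vector in $Cn$ arithmetic operations. Furthermore, for any $0<p<1$, each of the following holds with probability at least $1-p$.
\begin{enumerate}[(a)]
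\item Given any $A$ and $\delta>0$, the matrix $A+\delta E$ is $p\delta n^{-C}$-shattered.
\item Given any $k\times k$ matrix $A$ and any $n\times k$ matrices $U_1,U_2$ with orthonormal columns, we have $s_{\min}(A+U_1^tEU_2)\ge pn^{-C}$.
\end{enumerate}
\end{theorem}

For $\norm{A},\delta\le1$, part (a) gives $\kappa(A+\delta E)\le n^C/\delta$ with high probability. This is the dependence on $\delta$ conjectured by Davies, now with a real perturbation and without the logarithmic loss of \cite{JSS21}. Part (b) implies that for invertible $A$, with probability $1-p$, all the leading principal blocks of $EA$ have inverses of norm at most $n^C\norm{A^{-1}}/p$. This is the property sought in randomized Gaussian elimination without pivoting (cf.\ \cite{Par95}), and here it costs $O(n^2)$ operations. For the least singular value alone, a perturbation built from $O(n)$ random numbers, with a much sharper bound, appears in \cite{CDDR26}. We have not tried to optimize the powers of $n$ and $\log n$. We do not know whether a nearly linear number of entries suffices for a dense $A$ when $E$ may depend on its values.

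All our upper bounds come from the following estimate. From now on the letter $v$, with indices, denotes independent random variables uniformly distributed in $[-1,1]$, and $e_j$ denotes the standard basis.

\begin{theorem}\label{thm:spacing}
Let $A,B_1,\ldots,B_m$ be $n\times n$ matrices, $n\ge1$. Assume that every $B_\nu$ has rank at most one, and that the list contains a non-zero multiple of $e_je_j^t$ for each $j$. Let $M=A+\sum v_\nu B_\nu$, $z\in\Cx$, and $0<p<1$. With probability at least $1-p$ the eigenvalues of $M$ are simple and, for all $i$,
\begin{equation*}
\dist\big(\lambda_i,\{z\}\cup\{\lambda_j:j\ne i\}\big)\ge\frac{p}{1000\,m^2n^4}\,\kappa_i\max_\nu|l_i^tB_\nu r_i|.
\end{equation*}
\end{theorem}

For example, take $B_j=\delta e_je_j^t$, $j\in[n]$. Then $\kappa_i\max_j|l_i^tB_jr_i|\ge\delta/n$. So real diagonal noise alone gives \emph{any} matrix, normal or not, gaps of size $p\delta/(1000n^7)$. For Hermitian matrices a bound of this kind follows from Minami's estimate \cite{Min96}.

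The proof of \cref{thm:spacing} shares two ingredients with the work of Binder, Goldstein, and Voda \cite{BGV14} on the Lyapunov exponents of the Anderson model on a strip. They use that a Dirichlet determinant is affine in each site variable, and they estimate its logarithm one site at a time, as a logarithmic potential. A Cartan type estimate essentially confines this logarithm to one side of zero, and a quantity that is confined in this way and that fluctuates cannot be small. Our treatment of $\lambda_i-\lambda_j$ is loosely analogous. A Cartan type estimate for the discriminant shows that this difference cannot vanish when the variables move in a complex polydisc. Because the determinant is affine in each variable, the eigenvalues are univalent functions of that variable. Koebe's theorem then turns a large fluctuation of $\lambda_i$ into a large gap. Discriminants have been used before to estimate the probability of ill-conditioning for dense ensembles \cite{Dem88}, and level spacings for self-adjoint random operators \cite{DE21}.

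It remains to make $\max_\nu|l_i^tB_\nu r_i|$ large, and this is a combinatorial problem. For \cref{thm:main} we use two perturbations of different sizes. The first forces every approximate eigenvector to have many non-negligible coordinates in one of a few sets that are known in advance. The second, much smaller, connects these sets. The first layer is modeled on the range detectors of \cite{GHKPV13}, and its analysis follows the treatment of compressible vectors in \cite{RV08}. For \cref{thm:linear} we use a numerically robust version of Spielman's codes \cite{Spi96}.

\cref{sec:spacing} contains the proof of \cref{thm:spacing}. \cref{sec:oblivious,sec:linear} treat \cref{thm:oblivious,thm:linear}, and \cref{sec:main} treats \cref{thm:main}. The last three sections can be read in any order. In all of them $x_q^*$ is the $q$-th largest modulus of a coordinate of $x$ (zero if $q$ exceeds the dimension), $x_S$ is obtained from $x$ by setting the coordinates outside $S$ to zero, and
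\begin{equation*}
\tail_q(x)=\sum_{j>q}x_j^*=\min_{|S|\le q}\norm{x-x_S}_1.
\end{equation*}

\section{Cartan Estimate and Eigenvalue Spacings}\label{sec:spacing}

We begin by showing that a random real point is far from the complex zeros of a polynomial. No normalization of the coefficients is needed.

\begin{lemma}\label{lem:Cartan}
Let $P$ be a non-zero polynomial in $m$ variables, of total degree at most $d\ge1$, and let $0<p<1$. With probability at least $1-p$ we have
\begin{equation*}
P(v+w)\ne0\quad\text{for all }w\in\Cx^m\text{ with }\norm{w}_\infty<\rho:=\frac{p}{250\,m^2d^2}.
\end{equation*}
\end{lemma}

\begin{proof}
Almost surely $P(v)\ne0$. Let $R=p/(md)$, let $d\theta$ be the uniform probability measure on the torus $\{|\theta_1|=\ldots=|\theta_m|=1\}$, and set
\begin{equation*}
u(w)=\log\frac{|P(v+w)|}{|P(v)|},\qquad J=\int u(R\theta)\,d\theta.
\end{equation*}

First we estimate $\ex J$. We pass from $v$ to $v+R\theta$ by changing one coordinate at a time. All the logarithms that occur are integrable, as one sees by factoring in one variable and using induction on the leading coefficient. At step $\nu$, with the other coordinates fixed, $P$ is almost surely a non-zero polynomial in the $\nu$-th variable, with at most $d$ roots $\zeta$. By Jensen's formula, averaging over $\theta_\nu$ increases $\log|P|$ by $\sum_\zeta\log^+(R/|v_\nu-\zeta|)$. Since
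\begin{equation*}
\ex\log^+\frac{R}{|v_\nu-\zeta|}\le\frac12\int_{-R}^R\log\frac{R}{|x|}\,dx=R,
\end{equation*}
we get $\ex J\le mdR=p$.

Next we restrict $P$ to complex lines. For fixed $\theta$ we have $u(sR\theta)=\sum_i\log|1-s/s_i|$, with at most $d$ roots $s_i=s_i(\theta)$. The average of this over $|s|=1$ is $j(\theta)=\sum_i\log^+(1/|s_i|)$. By rotation invariance $J=\int j\,d\theta\ge0$. So $J\le1$ with probability at least $1-p$, and we assume that this is the case. From $1+x/d\le(1+1/d)\max(1,x)$ we get $u(R\theta/d)\le1+j(\theta)$, and therefore
\begin{equation*}
\int\max(u(R\theta/d),0)\,d\theta\le2.
\end{equation*}

The function $u$ is subharmonic in each variable. Estimating the Poisson kernel of the polydisc of radius $R/d$ gives
\begin{equation*}
u(w)\le2\left(\frac{4m+1}{4m-1}\right)^m\le4,\qquad\norm{w}_\infty\le R_1:=\frac{R}{4md}.
\end{equation*}
Thus $|P(v+w)/P(v)-1|\le e^4+1<56$ on this smaller polydisc. By the Schwarz lemma on each complex line through the origin, the same quantity is less than $1$ when $\norm{w}_\infty<R_1/56$. As $\rho<R_1/56$, we are done.
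\end{proof}

The next lemma is deterministic. It is the only place where the rank of the $B_\nu$ matters.

\begin{lemma}\label{lem:Koebe}
Let $B$ have rank at most one. Suppose that for all complex $|w|<\rho$ the eigenvalues of $M+wB$ are simple and different from $z$. Then the eigenvalues of $M$ satisfy
\begin{equation*}
\dist\big(\lambda_i,\{z\}\cup\{\lambda_j:j\ne i\}\big)\ge\frac\rho4\,\kappa_i\,|l_i^tBr_i|.
\end{equation*}
\end{lemma}

\begin{proof}
The eigenvalues extend to holomorphic functions $\lambda_j(w)$ on the disc $|w|<\rho$, and $\lambda_i'(0)=l_i^tBr_i/l_i^tr_i$. We may assume that $\lambda_i'(0)\ne0$.

Let $\zeta=\lambda_i(w_0)$. We claim that $\zeta$ is not an eigenvalue of $M+wB$ for any other $w$ in the disc. The function
\begin{equation*}
w\mapsto\det(M+wB-\zeta)=\prod_j(\lambda_j(w)-\zeta)
\end{equation*}
is affine, so if it had two zeros it would vanish identically. Then some $\lambda_j$ would be identically equal to $\zeta$. Since $\lambda_i$ is not constant we would have $j\ne i$, and $\zeta$ would be a multiple eigenvalue at $w_0$. This proves the claim.

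It follows that $\lambda_i(\cdot)$ is univalent and omits the values $\lambda_j(0)$, $j\ne i$. It omits $z$ by hypothesis. By Koebe's one-quarter theorem its image contains the open disc with center $\lambda_i(0)$ and radius $\rho|\lambda_i'(0)|/4$.
\end{proof}

\begin{proof}(of \cref{thm:spacing})
Let
\begin{equation*}
P(v)=\det(M-z)\prod_{i<j}(\lambda_i-\lambda_j)^2.
\end{equation*}
This is a polynomial in $v$ of total degree at most $n^2$. It is not identically zero, because we can make $M-A$ a diagonal matrix with large and widely separated entries, and then Gershgorin's theorem applies. We use \cref{lem:Cartan} with $d=n^2$. On the resulting event the hypothesis of \cref{lem:Koebe} holds for every $B=B_\nu$, with $\rho=p/(250m^2n^4)$. Taking the maximum over $\nu$ gives the theorem.
\end{proof}

\section{Sparse Perturbations Independent of the Matrix}\label{sec:oblivious}

Here we prove \cref{thm:oblivious}. For part (a) the goal is to show that left and right eigenvectors each have more than $n/2$ non-negligible coordinates, so that they have one in common.

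Let $K=\lfloor k/61\rfloor\ge100$ and $m_j=\min(K^j,\lfloor n/2\rfloor)$. Let $\ell$ be the first index with $m_\ell=\lfloor n/2\rfloor$. Then $\ell\lesssim\log n/\log k$, and since $n\ge10^4$ we have
\begin{equation}\label{eq:m_j}
m_j\ge16j,\qquad1\le j\le\ell.
\end{equation}
For $\Gamma\subset[n]^2$ and $T\subset[n]$, let $N(T)$ be the set of $a$ such that $(a,b)\in\Gamma$ for some $b\in T$.

\begin{lemma}\label{lem:pattern}
There exists a symmetric set $\Gamma\subset[n]^2$ containing the diagonal, with $|\Gamma|\le kn$, such that $|N(T)|\ge\frac32m_{j+1}$ whenever $|T|=m_j$ and $0\le j<\ell$.
\end{lemma}

\begin{proof}
Choose $30K$ independent uniform positions in each column. Fix $j$ and let $u=\lceil\frac32m_{j+1}\rceil-1$. Then $m_j\le u\le3n/4$ and $30Km_j\ge20u$. The probability that some $T$ of size $m_j$ has $|N(T)|\le u$ is at most
\begin{equation*}
\binom n{m_j}\binom nu\left(\frac un\right)^{20u}\le\left(e^2(u/n)^{18}\right)^u\le20^{-u}.
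\end{equation*}
The sum over $j$ is less than $1$. We take a good outcome and add its transpose and the diagonal.
\end{proof}

We fix such a set $\Gamma$, and we let
\begin{equation*}
E=\frac1n\sum_{(a,b)\in\Gamma}v_{ab}\,e_ae_b^t,\qquad M=A+\delta E,\qquad\theta=(\delta/n)^{32}.
\end{equation*}
Then $\norm{E}\le1$, $\norm{M}\le2$, and the rows of $M$ are independent.

\begin{proposition}\label{prop:spread-oblivious}
With probability at least $1-50\theta^2$, every right eigenvector $r$ of $M$ with $\norm{r}_\infty=1$ has more than $n/2$ coordinates of modulus at least $\theta^\ell$.
\end{proposition}

\begin{proof}
For $0\le j<\ell$, write $m=m_j$ and $m'=m_{j+1}$. Let $\mc B_j$ be the event that some eigenvector with $\norm{r}_\infty=1$ satisfies $r^*_m\ge\theta^j$ and $r^*_{m'+1}<\theta^{j+1}$. If none of these events occurs, the conclusion follows by induction on $j$.

Suppose that $\mc B_j$ occurs. Let $T\subset S$ be the positions of the $m$ and $m'$ largest coordinates of $r$. Fix a $\theta^{j+1}$-net of the disc $|z|\le2$ with at most $25\theta^{-2(j+1)}$ points, and let $z$ be a point of the net closest to the eigenvalue. Then $\norm{(M-z)r_S}\le5n\theta^{j+1}$. Let $x_a\in\Cx^S$ be the rows of $M-z$ restricted to the columns in $S$. Among them choose a basis $\{x_a\}_{a\in R}$ of their span with maximal volume, so that $|R|\le m'$. We then have the following two properties.
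\begin{enumerate}[(i)]
\item There exists $y\in\Cx^S$ with $|y_b|\ge1$ for $b\in T$ and $|x_ay|\le5n\theta$ for $a\in R$. Indeed, $y=\theta^{-j}r_S$ will do.
\item Every $x_a$ is a combination of the rows in $R$ with coefficients of modulus at most $1$. This follows from Cramer's rule.
\end{enumerate}

We now fix $z,T,S,R$ and estimate the probability of (i) and (ii). Condition on the rows in $R$. They determine whether (i) holds, and if it does we fix one such $y$. Then (ii) implies $|x_ay|\le5n^2\theta$ for all $a$. There are at least $m'/2$ indices $a\in N(T)\setminus R$. For each of them $x_ay$ contains a term $(\delta/n)v_{ab}y_b$ with $|y_b|\ge1$, independent of the other terms. So the inequality holds with probability at most $5n^3\theta/\delta\le\theta^{3/4}$, independently for different $a$.

There are at most $n^{4m'}\le\theta^{-m'/8}$ triples $(T,S,R)$. By \cref{eq:m_j}, the probability of $\mc B_j$ is therefore at most
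\begin{equation*}
25\,\theta^{-2(j+1)}\,\theta^{-m'/8}\,\theta^{3m'/8}\le25\,\theta^{2(j+1)}.
\end{equation*}
Summing over $j$ finishes the proof.
\end{proof}

\begin{proof}(of \cref{thm:oblivious})
(a) Since $\Gamma$ is symmetric, \cref{prop:spread-oblivious} also applies to $M^t$. Outside an event of probability $100\theta^2\le1/(2n)$, for every $i$ there is an index $a$ at which both unit vectors $l_i,r_i$ have modulus at least $\theta^\ell/\sqrt n$. The matrix $B=(\delta/n)e_ae_a^t$ is one of the summands of $\delta E$, and $|l_i^tBr_i|\ge\delta\theta^{2\ell}/n^2$. We conclude by \cref{thm:spacing} with $p=1/(2n)$ and $m\le n^2$.

(b) Let $\pi$ be a uniform permutation of $[n]$ and let $a$ be a uniform element of $[n]$, independent of each other and of $E$. Let $Pe_b=e_{\pi(b)}$ and
\begin{equation*}
A=P(I-e_ae_a^t).
\end{equation*}
Let $\Omega$ be the union of the support of $E$ and the diagonal, so that $|\Omega|\le(k+1)n$. Draw an arrow $c\to b$ if $(\pi(b),c)\in\Omega$.

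A simple cycle $a=c_1\to\ldots\to c_j\to c_1$ corresponds to a sequence of $j$ elements of $\Omega$ with distinct second coordinates. A given sequence prescribes $a$ and $j$ values of $\pi$. For $j\le L\le n/2$ this has probability at most $n^{-1}(n/2)^{-j}$. So the probability that $a$ lies on a cycle of length at most $L$ is bounded by
\begin{equation*}
\frac1n\sum_{j=1}^L(2k+2)^j\le\frac2{\sqrt n}.
\end{equation*}
By Fubini's theorem we can fix $\pi$ and $a$ so that the same bound holds with respect to $E$ alone.

Assume that there is no such cycle. Let $|z|\le\delta$ and $F=\delta E-z$, so that $\norm{F}\le2\delta\le1/2$. Set
\begin{equation*}
x=(I+P^{-1}F)^{-1}e_a=\sum_{j\ge0}(-P^{-1}F)^je_a.
\end{equation*}
The terms with $1\le j\le L$ vanish at the coordinate $a$. Hence $|1-x_a|\le2(2\delta)^{L+1}$. We also have $\norm{x}\ge2/3$ and $(A+F)x=(1-x_a)Pe_a$, and so
\begin{equation*}
s_{\min}(A+\delta E-z)\le3(2\delta)^{L+1},\qquad|z|\le\delta.
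\end{equation*}
By comparing areas, some such $z$ is at distance at least $\delta/\sqrt n$ from all the eigenvalues. For this $z$ we have $s_{\min}(A+\delta E-z)\ge\delta/(\sqrt n\,\kappa(A+\delta E))$, and the claim follows.
\end{proof}

\section{Perturbations Applicable in Linear Time}\label{sec:linear}

To prove \cref{thm:linear} we construct a linear map, computable in linear time, that spreads every vector over a fixed proportion of the coordinates. The recursion is that of Spielman \cite{Spi96}. What we add is a polynomial lower bound on the size of the coordinates. Spreading estimates of a related kind appear in \cite{GLR10}.

We use the existence of lossless expanders, in the following form. There are absolute constants $\Delta\ge8$, $0<\alpha<1$, and $n_0$ such that, for every power of two $n\ge n_0$, there is a bipartite graph with $n$ left vertices, $n/2$ right vertices, and left degree $\Delta$, in which every left set $S$ with $|S|\le\alpha n$ has at least $\frac{15}{16}\Delta|S|$ neighbors. A random graph has this property, and explicit ones are given in \cite{CRVW02}. We may assume that $n_0$ is a power of two and that $\alpha n_0$ is a positive integer. Let $G_n$ be the $(n/2)\times n$ adjacency matrix divided by $\Delta$, so that $\norm{G_nx}_1\le\norm{x}_1$. Part (i) of the next lemma is due to \cite{BGIKS08}.

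\begin{lemma}\label{lem:expander}
Let $x\in\Cx^n$ and let $q\ge1$ be an integer.
\begin{enumerate}[(i)]
\item If $q\le\alpha n$, then $\norm{x}_1\le3\tail_q(x)+2\norm{G_nx}_1$.
\item If $2q\le\alpha n$, then $\tail_q(x)\le3\tail_{2q}(x)+2\tail_{2q}(G_nx)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $S$ be the positions of the $q$ largest coordinates. List the edges leaving $S$ in order of decreasing modulus of the coordinate. Call an edge repeated if its right endpoint has occurred earlier in the list. The first $j$ vertices have at most $\Delta j/16$ repeated edges. By summation by parts, the sum of the moduli over the repeated edges is at most $\Delta\norm{x_S}_1/16$. Hence
\begin{equation*}
\norm{G_nx_S}_1\ge\left(1-\tfrac2{16}\right)\norm{x_S}_1\ge\tfrac12\norm{x_S}_1.
\end{equation*}
The claim follows from $\norm{G_nx_S}_1\le\norm{G_nx}_1+\tail_q(x)$.

(ii) Let $T\subset S$ be the positions of the $q$ and $2q$ largest coordinates. Of the $2q\Delta$ edges leaving $S$, at most $q\Delta/4$ share their right endpoint with another such edge. So at least $3q\Delta/4$ right vertices receive exactly one edge from $S$, with that edge coming from $T$. At these vertices $G_nx_S$ has modulus at least $x_q^*/\Delta$. Since $2q\le q\Delta/4$, we obtain $\tail_{2q}(G_nx_S)\ge qx_q^*/2$. Therefore
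\begin{equation*}
qx_q^*\le2\tail_{2q}(G_nx)+2\tail_{2q}(x).
\end{equation*}
Now use $\tail_q(x)\le qx_q^*+\tail_{2q}(x)$.
\end{proof}

\begin{proposition}\label{prop:code}
For every power of two $n\ge n_0$ there is a real $4n\times n$ matrix $W_n$ such that $W_n$ and $W_n^t$ can be applied in $O(n)$ operations, and
\begin{equation*}
\norm{W_nx}_1\lesssim n\norm{x}_1,\qquad\tail_{\alpha n}(W_nx)\gtrsim n^{-4}\norm{x}_1,\qquad x\in\Cx^n.
\end{equation*}
\end{proposition}

\begin{proof}
Let $W_{n_0}$ be a $4n_0\times n_0$ Vandermonde matrix with distinct real nodes. For $n>n_0$ define
\begin{equation*}
W_nx=(x,\ y,\ G_{2n}y),\qquad y=W_{n/2}G_nx\in\Cx^{2n}.
\end{equation*}
Applying $W_n$ costs one application of $W_{n/2}$ and $O(n)$ further operations, and the same is true for the transposes. The $\ell^1$ operator norms satisfy $\norm{W_n}_{1\to1}\le1+2\norm{W_{n/2}}_{1\to1}$. This gives all the assertions except the last.

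Let $\beta_n\ge1$ be the least constant such that $\norm{x}_1\le\beta_n\tail_{\alpha n}(W_nx)$ for all $x$. For $x\ne0$ the vector $W_{n_0}x$ has more than $3n_0$ non-zero coordinates, so $\beta_{n_0}<\infty$ by compactness. Let $n>n_0$ and $\tau=\tail_{\alpha n}(W_nx)$. Each of the three blocks of $W_nx$ has $\tail_{\alpha n}$ at most $\tau$. By \cref{lem:expander} (ii) we get $\tail_{\alpha n/2}(y)\le5\tau$, and so $\norm{G_nx}_1\le5\beta_{n/2}\tau$. By \cref{lem:expander} (i),
\begin{equation*}
\norm{x}_1\le3\tau+10\beta_{n/2}\tau.
\end{equation*}
Thus $\beta_n\le13\beta_{n/2}$, which gives $\beta_n\lesssim n^4$.
\end{proof}

\begin{proof}(of \cref{thm:linear})
Let $n'$ be the least power of two with $n'\ge\max(n,n_0)$, and let $W$ consist of the first $n$ columns of $W_{n'}$. By \cref{prop:code} we have $\norm{W}\lesssim n^{3/2}$, and $(Wx)^*_{\alpha n'}\gtrsim n^{-5}$ for every unit vector $x$.

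Fix a set $\Gamma\subset[4n']^2$, with $|\Gamma|\lesssim n$, that meets every product $I\times J$ with $|I|,|J|\ge\alpha n'$. Such a set exists because $\lceil100\alpha^{-2}n'\rceil$ independent uniform pairs fail with probability at most $4^{4n'}e^{-100n'/16}<1$. Let
\begin{equation*}
E=cn^{-4}\left(W^t\Big(\sum_{(a,b)\in\Gamma}v_{ab}\,e_ae_b^t\Big)W+\sum_{j=1}^nv_j\,e_je_j^t\right)=:\sum_\nu v_\nu B_\nu,
\end{equation*}
with $c$ so small that $\norm{E}\le1$. Both $E$ and $E^t$ can be applied in $O(n)$ operations. The matrices $B_\nu$ have rank at most one. Since $l^tW^te_ae_b^tWr=(Wl)_a(Wr)_b$, the choice of $\Gamma$ gives
\begin{equation}\label{eq:transitive}
\max_\nu|l^tB_\nu r|\gtrsim n^{-14}\quad\text{for all unit vectors }l,r.
\end{equation}
Part (a) now follows from \cref{thm:spacing}.

For (b), note that the $k\times k$ matrices $U_1^tB_\nu U_2$ also satisfy \cref{eq:transitive}. Add to them the matrices $\epsilon e_je_j^t$, $j\in[k]$, with new independent variables, and call the resulting random matrix $M$. We apply \cref{thm:spacing} with $z=0$. With probability at least $1-p$ we have $|\lambda_i|\ge\sigma\kappa_i$ for all $i$, where $\sigma=pn^{-C}$ does not depend on $\epsilon$. Then
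\begin{equation*}
\norm{M^{-1}}\le\sum_i\kappa_i/|\lambda_i|\le k/\sigma.
\end{equation*}
With $\epsilon=\sigma/(2k)$ this gives $s_{\min}(A+U_1^tEU_2)\ge\sigma/(2k)$.
\end{proof}

\section{Proof of the Main Result}\label{sec:main}

We now construct the two layers described in the introduction. Enlarging $\Omega$, we may assume that it is symmetric and contains the diagonal. Let
\begin{equation*}
s=|\Omega|/n,\qquad D=\lceil C_0\log(n/\delta)\rceil,\qquad\delta_1=\frac{\delta}{4n},\qquad\eta=10^{-4}\delta n^{-14},
\end{equation*}
where $C_0$ is a large absolute constant. Let $\mc Q$ be the set of the powers of two $1,2,4,\ldots$ that do not exceed $n$. We call $q\in\mc Q$ \emph{small} if $qD\le n/4$. At least $n/2$ rows of $\Omega$ have at most $2s$ elements, and the sum of $qD$ over the small $q$ is at most $n/2$. So we can choose disjoint sets $H_q$ of such rows, with $|H_q|=qD$, for all small $q$.

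Let $F$ be an $n\times n$ random matrix with independent entries. In the rows of $H_q$ each entry equals $1$ or $-1$ with probability $1/(2q)$ each, and is zero otherwise. The remaining rows are zero. Let $F'$ be an independent copy of $F$, and set
\begin{equation*}
M_0=A+\delta_1(F+F'^{\,t}).
\end{equation*}
Note that $\norm{M_0-A}\le\delta/2$. We say that $F$ is \emph{regular} if each of its columns has at most $2D$ non-zero entries in each $H_q$, and similarly for $F'$. By Chernoff's bound, $F$ and $F'$ are both regular outside an event of probability $2n^2e^{-D/3}\le n^{-5}$.

For small $q$ we define
\begin{equation*}
J_q=\{b:\ (h,b)\in\Omega\text{ or }F'_{bh}\ne0\text{ for some }h\in H_q\}.
\end{equation*}
For the other $q\in\mc Q$ we let $J_q=[n]$. The sets $I_q$ are defined in the same way, with $F$ in place of $F'$. If $F$ and $F'$ are regular, then for all $q\in\mc Q$ we have
\begin{equation}\label{eq:size-J}
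|I_q|,|J_q|\le Qq,\qquad Q:=4D(s+D|\mc Q|).
\end{equation}

The first lemma says that $M_0-z$ cannot be small on the rows $H_q$ when it is applied to a sparse vector. We use the lattice $\mc L=\eta(\Z+i\Z)$.

\begin{lemma}\label{lem:lattice}
With probability at least $1-n^{-5}$ the following holds. Let $q$ be small, let $z\in\mc L$ with $|z|\le3$, and let $y\in\mc L^n$ have $\norm{y}_\infty\le2$ and at most $3q$ non-zero coordinates. Then
\begin{equation}\label{eq:lattice}
\norm{(M_0-z)y}_{\ell^1(H_q)}\ge\delta_1|H_q|\,y_q^*/10.
\end{equation}
\end{lemma}

\begin{proof}
Condition on $F'$ and fix $q,z,y$. The coordinates of $(M_0-z)y$ in $H_q$ are independent. For $h\in H_q$, with probability $1-(1-1/q)^q\ge0.6$ the row $h$ of $F$ has a non-zero entry at the position of one of the $q$ largest coordinates of $y$. Changing the sign of the first such entry changes $((M_0-z)y)_h$ by at least $2\delta_1y_q^*$. Hence
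\begin{equation*}
|((M_0-z)y)_h|\ge\delta_1y_q^*
\end{equation*}
with probability at least $0.3$. By Hoeffding's inequality, \cref{eq:lattice} fails with probability at most $e^{-0.08\,qD}$. The number of pairs $(z,y)$ is at most $(n/\delta)^{Cq}$. A union bound gives the lemma if $C_0$ is large enough.
\end{proof}

From this we deduce that approximate eigenvectors are visible on one of the sets $J_q$.

\begin{proposition}\label{prop:visible}
Assume that $F$ is regular and that the event of \cref{lem:lattice} occurs. Let $|\lambda|\le2$ and let $r$ be a unit vector with $\norm{(M_0-\lambda)r}\le\eta$. Then there exists $q\in\mc Q$ such that $|r_b|\ge\eta$ for at least $q$ indices $b\in J_q$.
\end{proposition}

\begin{proof}
Choose $q\in\mc Q$ that maximizes $q^{10}r_q^*$, and let $a=r_q^*$. Comparing with $q=1$, and with the scales $2^jq$, we get
\begin{equation}\label{eq:scale}
a\ge n^{-11}\ge2\eta,\qquad\tail_{2q}(r)\le\sum_{j\ge1}2^jq\,r^*_{2^jq}\le qa\sum_{j\ge1}2^{-9j}\le\frac{qa}{500}.
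\end{equation}
If $q$ is not small, then $J_q=[n]$ and we are done. So assume that $q$ is small and that fewer than $q$ indices $b\in J_q$ have $|r_b|\ge\eta$. Let $S$ consist of these indices together with the positions of the $2q$ largest coordinates of $r$. Then $|S|\le3q$.

With $A'=A+\delta_1F'^{\,t}$ we have
\begin{equation*}
(M_0-\lambda)r_S=(M_0-\lambda)r-(A'-\lambda)r_{S^c}-\delta_1Fr_{S^c}.
\end{equation*}
We estimate the three terms in $\ell^1(H_q)$. The first is at most $n\eta$. The rows of $A'-\lambda$ in $H_q$ are supported in $J_q$ and have entries of modulus at most $4$, while $|r_b|<\eta$ on $J_q\setminus S$. So the second term is at most $4n^2\eta$. By regularity and \cref{eq:scale}, the third is at most
\begin{equation*}
2D\delta_1\tail_{2q}(r)\le\delta_1|H_q|\,a/250.
\end{equation*}

Round $\lambda$ and the coordinates of $r_S$ to the nearest points of $\mc L$, and call the results $z$ and $y$. This changes $(M_0-\lambda)r_S$ by at most $5n^2\eta+n\eta$ in $\ell^1$. The errors that involve $\eta$ add up to at most $10n^2\eta$, and $10n^2\eta\le\delta_1a/250$ by the choice of $\eta$. Therefore
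\begin{equation*}
\norm{(M_0-z)y}_{\ell^1(H_q)}\le\delta_1|H_q|\,a/125.
\end{equation*}
Since $y_q^*\ge a-\eta\ge a/2$, this contradicts \cref{eq:lattice}.
\end{proof}

The matrix $M_0^t=A^t+\delta_1(F'+F^t)$ has the same form as $M_0$, with $F$ and $F'$ exchanged. So \cref{lem:lattice,prop:visible} also hold for $M_0^t$, with $I_q$ in place of $J_q$. The second layer is provided by the next lemma.

\begin{lemma}\label{lem:connect}
Let $J\subset[n]$ with $1\le|J|\le Qq$. Let $\Gamma(J,q)$ consist of $\lceil12nQ\log n\rceil$ independent uniform elements of $[n]\times J$. With probability at least $1-n^{-10}$, the set $\Gamma(J,q)$ meets every product $I\times J'$ with $I\subset[n]$, $J'\subset J$, and $|I|=|J'|=q$.
\end{lemma}

\begin{proof}
A given product is missed with probability at most
\begin{equation*}
\exp\left(-12nQ\log n\cdot\frac{q^2}{n|J|}\right)\le n^{-12q},
\end{equation*}
and there are at most $n^{2q}$ products.
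\end{proof}

\begin{proof}(of \cref{thm:main})
If $F$ or $F'$ is not regular, we set $E=0$. Otherwise \cref{eq:size-J} holds. We then let $\Gamma$ be the union of the diagonal, the sets $\Gamma(J_q,q)$, and the transposes of the sets $\Gamma(I_q,q)$, over $q\in\mc Q$. We define $E$ by
\begin{equation*}
\delta E=\delta_1(F+F'^{\,t})+\frac\eta n\sum_{(a,b)\in\Gamma}v_{ab}\,e_ae_b^t.
\end{equation*}
The law of $E$ depends only on $\Omega$ and $\delta$. The last term has norm at most $\eta$, so $\norm{E}\le1$. The number of non-zero entries of $E$ is at most
\begin{equation*}
4nD|\mc Q|+n+2|\mc Q|\lceil12nQ\log n\rceil\lesssim|\Omega|\log^3(n/\delta)+n\log^5(n/\delta).
\end{equation*}

Outside an event of probability $4n^{-5}\le1/(2n)$, the following all hold: $F$ and $F'$ are regular, the event of \cref{lem:lattice} occurs for $M_0$ and for $M_0^t$, and the conclusion of \cref{lem:connect} holds for all the sets used in $\Gamma$. These conditions do not involve the variables $v_{ab}$. We fix $F$, $F'$, and $\Gamma$ satisfying them.

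Let $M=A+\delta E$, and let $l,r$ be unit left and right eigenvectors of $M$ with eigenvalue $\lambda$. We have $|\lambda|\le2$ and $\norm{M-M_0}\le\eta$. So \cref{prop:visible} applies to $r$, and its transposed version applies to $l$. We obtain $q,q'\in\mc Q$ such that $r$ has $q$ coordinates of modulus at least $\eta$ in $J_q$, and $l$ has $q'$ such coordinates in $I_{q'}$. If $q\le q'$, then $\Gamma(J_q,q)$ contains a pair $(a,b)$ with $|l_a|,|r_b|\ge\eta$. If $q'<q$, then the transpose of $\Gamma(I_{q'},q')$ contains such a pair. In both cases, for all values of the $v_{ab}$,
\begin{equation*}
\max_{(a,b)\in\Gamma}\left|l^t\Big(\frac\eta n\,e_ae_b^t\Big)r\right|\ge\frac{\eta^3}n.
\end{equation*}
We now apply \cref{thm:spacing} with $M_0$ in place of $A$, with $m=|\Gamma|\le n^2$, and with $p=1/(2n)$. Outside a further event of probability $1/(2n)$, the matrix $M$ is $\sigma$-shattered with
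\begin{equation*}
\sigma=\frac{\eta^3}{2000\,n^{10}}\ge\delta^3n^{-C}.\qedhere
\end{equation*}
\end{proof}

\end{document}
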